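\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corC}{Corollary C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathbb H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ov}{\overline}
\newcommand{\ch}{{\hat c}}

\title{Rigidity for reluctantly recurrent exponential maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{We prove that a non-escaping exponential map $f_c(z)=e^z+c$ has trivial fiber whenever its singular value is at most reluctantly recurrent with respect to some puzzle. This extends Benini's rigidity theorem for combinatorially non-recurrent maps, with no condition on external addresses or return times. We also prove that the fiber is trivial whenever the singular orbit is not $O(n^4)$, whatever its recurrence or renormalization properties.}
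\end{abstract}

\section*{Introduction}

Let $f_c(z)=e^z+c$, and write $c_n=f_c^n(c)$ for the singular orbit. The rigidity conjecture for this family asserts that a non-hyperbolic, non-escaping map is determined by its combinatorics. Rempe and Schleicher \cite{RS2} formulate it as follows. A \emph{separation line} is an arc in parameter space which tends to $\infty$ at both ends and consists of hyperbolic parameters and finitely many parabolic ones. The \emph{extended fiber} of $c$ is the set of parameters that no such line separates from $c$. Removing the parameter rays from it gives the \emph{fiber}. The conjecture says that every fiber is \emph{trivial}, that is, a single point. Triviality is unaffected if one builds separation lines from periodic and preperiodic parameter rays instead \cite[Section 2]{RS2}.

Benini proved triviality at Misiurewicz parameters \cite{Be1}. In \cite{Be2} she introduced puzzles for exponential maps and proved it at all non-escaping, combinatorially non-recurrent parameters. For unicritical polynomials, rigidity holds for all finitely renormalizable maps with only repelling cycles \cite{Hu,AKLS}. Drach and Dudko \cite{DD} have recently proved such a theorem for a class of entire maps. They require a bounded postsingular set and no asymptotic values, and a recurrent exponential map satisfies neither condition.

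Our first result uses no puzzle, so it also applies to infinitely renormalizable maps.

\begin{thmA}[Large orbits]
Let $c$ be non-escaping, with $c\in J(f_c)$. If $|c_n|/n^4$ is unbounded, the fiber of $c$ is trivial. Otherwise the fiber is compact and connected, and there is $L$ such that $|c'_n|\le L(n+1)^4$ for all $n$ and all $c'$ in the fiber.
\end{thmA}

Let $\Gamma_0$ be a finite forward invariant union of periodic dynamic rays and their landing points, with at least two rays at each point. Assume that the singular orbit avoids it. The \emph{puzzle pieces of level $n$} are the components of the complement of $\Gamma_n=f_c^{-n}(\Gamma_0)$. Let $Y_n$ be the one containing $c$. The parameter is \emph{combinatorially non-recurrent} if some $Y_n$ contains no $c_j$ with $j>0$.

A \emph{passage} of $t$ is a time $j\in[1,t]$ with $c_j\in Y_{t-j}$. We call $c$ \emph{reluctant} if, for some puzzle and some $a$, there are infinitely many $t$ all of whose passages satisfy $t-j<a$. This says that pieces of level $a$ pull back univalently along arbitrarily long initial segments of the singular orbit. It is the usual notion of reluctant recurrence (see \cite{Ly}), with the non-recurrent case included.

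\begin{thmB}
Let $c$ be as in Theorem A. Let $\ch$ be a non-escaping parameter in its fiber which is reluctant and whose singular orbit visits every $Y_n$ infinitely often. Then all maps in a sufficiently small subcontinuum of the fiber through $\ch$ are quasiconformally conjugate.
\end{thmB}

This leads to the main result.

\begin{thmC}
Every non-escaping reluctant parameter has trivial fiber.
\end{thmC}

\begin{corC}
Let $c$ be non-escaping, and suppose that its singular orbit avoids some $Y_n$ during arbitrarily long time intervals. Then the fiber of $c$ is trivial, and a parameter ray lands at $c$.
\end{corC}

For polynomials the reluctant case is the easy half of Yoccoz's theorem, because puzzle pieces are bounded. Exponential pieces are unbounded. The singular orbits of two equivalent maps can therefore lie far apart in corresponding pieces, as they do along a parameter ray. We show that once such a discrepancy is large, it grows like a tower of exponentials, which Theorem A forbids. The main obstacle is that the orbit might wind many times around $c$ as the parameter moves in the fiber. We exclude this by using period-doubled hyperbolic components as barriers.

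The overall scheme, a quasiconformal conjugacy followed by an open--closed argument, is that of \cite{Be2}. Curves in hyperbolic components serve as barriers in \cite{BR,RS1,RS2}. Lemma~\ref{trans} uses Thurston's contraction of quadratic differentials, in the spirit of \cite{HSS,Le,Ts}. Lemma~\ref{local} adapts the pseudo-conjugacies of \cite{AKLS}.

We do not prove the full conjecture, nor the full analogue of Yoccoz's theorem. Persistently recurrent maps with $c_n=O(n^4)$, such as Fibonacci maps with bounded address, are not covered.

\subsection*{Notation and terminology}
The left half plane is $\H$, and $D(z,r)$ is a Euclidean disk. Hyperbolic density, distance and diameter in $U$ are $\rho_U$, $d_U$ and $\diam_U$, with curvature $-1$. A homeomorphism is \emph{periodic} if it commutes with $z\mapsto z+2\pi i$. The letter $C$ denotes constants that may change from line to line. For $B\ge1$ we write $A\preceq B$ if $A\le(2B)^C$. We often write $f$ for $f_c$.

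\section{Quasiconformal maps and fibers}

We use freely the Koebe theorems, the compactness and gluing properties of quasiconformal (qc) maps \cite{Ah}, and the extension of holomorphic motions \cite{BeR}.

\begin{lem}[Distortion]\label{qc}
\begin{itemize}
\item[a.] A $K$-qc self-map of $\D$ with identity boundary values moves points a hyperbolic distance at most $CK$. Any point can be moved to any point at distance $d$ by such a map with $K\le C(1+d)^2$.
\item[b.] A $K$-qc self-map of $\D$ multiplies $1+d_\D$ by at most $CK$.
\item[c.] A periodic $K$-qc self-map $h$ of $\C$ or $\ov\H$ satisfies
\[|h(z)-h(z')-(z-z')|\le CK^C(1+|\Re(z-z')|).\]
A continuous $2\pi i$-periodic function $V=O(1+|\Re z|)$ with $|\bar\partial V|\le\nu$ satisfies $|V(z)-V(z')|\le C\nu(1+|\Re(z-z')|)$.
\end{itemize}
\end{lem}

\begin{proof}
Parts a and b are classical. For c, extend $h$ by reflection if necessary, and embed it in the holomorphic family $h_\lambda$ obtained by scaling its Beltrami coefficient. If $z-z'\notin2\pi i\Z$, then $\lambda\mapsto h_\lambda(z)-h_\lambda(z')$ takes values in $\C\setminus2\pi i\Z$. The hyperbolic density of this domain at $\zeta$ is at least $1/(C(1+|\Re\zeta|))$. The Schwarz lemma gives the first estimate, and its infinitesimal form gives the second.
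\end{proof}

Throughout the paper, $c^*$ is a non-escaping parameter which is neither hyperbolic nor parabolic, and $\Phi$ is its extended fiber. Let $F(t)=e^t-1$. We need the following known facts.

\begin{thm}[Parameter space]\label{facts}
\begin{itemize}
\item[a.] $\Phi$ is closed and connected, and contains no hyperbolic parameter. The fiber of $c^*$ is trivial or uncountable. If it is trivial, a parameter ray lands at $c^*$ \cite[Theorems 7 and 11]{RS2}. Infinity is accessible from every hyperbolic component \cite{RS2}.
\item[b.] The path components of the escaping locus are the parameter rays $G_s:(t_s,\infty)\to\C$, each with its landing point if that is escaping. We have $G_s(t)\to\infty$ as $t\to\infty$, and $|c_n|/F^n(t)\to1$ for $c=G_s(t)$ \cite{FRS}. The escaping parameters in $\Phi$ form finitely many of these components \cite[Lemma 17]{RS2}.
\item[c.] The fiber of $c^*$ is trivial if it contains a Misiurewicz parameter \cite{Be1}, or if $c^*$ is combinatorially non-recurrent \cite{Be2}.
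\item[d.] If $c$ is non-escaping and not parabolic, each periodic dynamic ray lands at a repelling point. The ray and its landing point move holomorphically near $c$ \cite{Re}.
\end{itemize}
\end{thm}

\section{Barriers in parameter space}

We first record that a very deep visit to the left half plane creates an attracting cycle (compare \cite{BR}).

\begin{lem}[Deep returns]\label{deep}
Let $R\ge2$ and $|c_l|\le R$ for $l\le n$. If $\Re c_j<-C(n+1)\log R$ for some $j\le n$, then $c$ is hyperbolic, and its orbit stays within distance $1$ of $\{c_0,\dots,c_j\}$.
\end{lem}

\begin{proof}
We have $|f'|\le2eR$ on $D(c_l,1)$ for $l<n$. Let $r=(2eR)^{-n}$. Then $f^l(D(c,r))\subset D(c_l,1)$ for $l\le j$, and $f^{j+1}(D(c,r))\subset D(c,r/2)$.
\end{proof}

Let $Q$ be $\C$ or $\D$. Let $\gamma:[0,\infty)\to\C$ be a simple curve of unit speed with $\gamma(0)=0$ and $\Re\gamma(s)\le-s/2$. A \emph{return} for $f_c$ consists of a simply connected domain $U\supset\gamma$, a univalent map $\psi:U\to Q$ with $\psi(0)=0$, and a number $w$ with $p=e^w\in Q$, such that
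\[G=p\cdot\exp\circ\,\psi^{-1}\]
is conformally conjugate to a restriction of an iterate of $f_c$. Its \emph{barrier} is the curve $\beta=\psi\circ\gamma$.

\begin{lem}[Far part of the barrier]\label{far}
Suppose that $U$ contains all disks $D(\gamma(s),(1+s)/10)$. If $p=\beta(s)$ with $s$ larger than an absolute constant $s_0$, then $c$ is hyperbolic.
\end{lem}

\begin{proof}
Rescale so that $\psi'(0)=1$. By Koebe, $|\psi'(\gamma(s))|^{\pm1}\le(1+s)^{40}$ and $|p|\le(1+s)^{41}$. So $G$ maps $D(0,(1+s)^{-90})$ into $\psi(D(\gamma(s),1))$. On the latter set $|G|\le(1+s)^{41}e^{1-s/2}$. For large $s$, $G^2$ maps the disk compactly into itself.
\end{proof}

We fix $s_0\ge10$ large enough for this lemma and for one further absolute estimate, in Step 3 of Proposition~\ref{disp}. From now on $\gamma(s)=-s$ for $s\le s_0$. The next lemma says that $p$ cannot turn around the barrier while $c$ moves in $\Phi$.

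\begin{lem}[Blocking]\label{block}
There is an absolute constant $\varrho$ with the following property. Consider returns depending continuously on $c\in E\subset\Phi$, with $U\supset D(-e,1)$. Suppose that $\beta(s)$ leaves every compact subset of $Q$ as $s\to\infty$, locally uniformly in $c$, and that
\begin{itemize}
\item[1.] if $p\in\psi([-s_0,0]\cup D(-e,1))$, then $U\supset D(0,\varrho)$;
\item[2.] $p\ne\beta(s)$ for $s>s_0$.
\end{itemize}
Then there is a branch $\tilde\beta$ of $\log\beta$, continuous in $c$, such that $w$ lies between the curves $\tilde\beta-2\pi i$ and $\tilde\beta+4\pi i$.
\end{lem}

\begin{proof}
Let $p=\psi(\omega)$ with $\omega$ as in 1. By Koebe, $T=\psi^{-1}\circ G\circ\psi$ is as close as we like to $z\mapsto\omega e^z$ on $D(0,2s_0)$ when $\varrho$ is large. The latter map has an attracting fixed point for $\omega\in(-e,0]$ and an attracting $2$-cycle for $\omega<-e$ \cite{BR}. Hence, given $\delta>0$, there is $\epsilon>0$ such that for large $\varrho$ the point $\omega$ is not within $\epsilon$ of $[-s_0,0]\setminus D(-e,\delta/2)$.

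For $\omega\in D(-e,2\delta)$, the map $T$ has a fixed point near $-1$, with multiplier $\lambda$ near $-1$. Moreover $\lambda e^{-\lambda}-\omega\to0$ as $\varrho\to\infty$. Since the Schwarzian derivative of $\exp$ does not vanish, $T^2$ has exactly three fixed points near $-1$, and their holomorphic indices have bounded sum. If $\lambda<-1$, two of them form a cycle whose multiplier $\lambda_2$ satisfies
\[\frac2{1-\lambda_2}=\frac1{\lambda^2-1}+O(1).\]
For small $\delta$ this gives $|\lambda_2|<1$. So $c$ is hyperbolic whenever $\lambda$ is real and different from $-1$.

Let $\chi$ be a cutoff function equal to $1$ on $D(-e,\delta)$ and to $0$ outside $D(-e,2\delta)$. If $p=\psi(\omega)$ with $\omega\in D(-e,2\delta)$, put $\tilde p=\psi(\omega+\chi(\omega)(\lambda e^{-\lambda}-\omega))$. Otherwise put $\tilde p=p$. Then $\tilde p$ is continuous in $c$, and $\tilde p\notin\beta$ unless $\lambda=-1$. Continue $w=\log p$ to $\log\tilde p$ along the $\psi$-image of a straight segment. This path crosses $\beta$ at most once. Take for $\tilde\beta$ the branch lying immediately below $\log\tilde p$.

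It remains to extend $\tilde\beta$ to a parameter $c'$ with $\lambda=-1$. Near $c'$, the set where $\lambda$ is real consists of finitely many arcs starting at $c'$. Adjacent arcs lie in hyperbolic components of different periods, so they extend to a separation line. Therefore $\Phi\setminus\{c'\}$ meets only one of the sectors between the arcs. In that sector $\Im\lambda$ has constant sign, so $\tilde\beta$ extends continuously.
\end{proof}

\section{Large orbits: proof of Theorem A}

In this section $R$ is always larger than a suitable absolute constant $R_0$. We first show that an isolated point of the singular orbit moves much faster than the earlier points.

\begin{lem}[Transversality]\label{trans}
Let $R=|c_n|$, $n\le2R^{1/4}$, and $|c_j|\le R-R^{3/4}/4$ for $j<n$. Then the derivatives $v_j=dc_j/dc$ satisfy $|v_j|\le R^{-0.49}|v_n|$ for $j<n$.
\end{lem}

\begin{proof}
For $n=1$ use $v_1=1+c_1-c_0$. Let $n\ge2$, and write $x=\Re z$. The points $c_0,\dots,c_n$ are distinct. Lemma~\ref{deep} and the identity $e^{c_j}=c_{j+1}-c$ give $|\Re c_j|\le X:=Cn\log R$ for $j<n$. Also $\Re c>-2$, since otherwise $D(c,1)$ is invariant.

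Let $\nu$ be the least value of $\|\bar\partial V\|_\infty$ over continuous functions $V=o(|z|^2)$ with $V(c_j)=v_j$ for $j\le n$, and let $V$ attain it. The function $\tilde V(z)=(V(f(z))-1)e^{-z}$ is $2\pi i$-periodic. It satisfies $|\bar\partial\tilde V|\le\nu$, and $\tilde V(c_j)=v_j$ for $j<n$. By Lemma~\ref{qc}c, $e^{-2}\le|v_1-v_0|\le C\nu X$. Since $v_0=1$, the same lemma gives
\begin{equation}\label{Vt}
|\tilde V(z)|\le C\nu(X+|x|).
\end{equation}
By Hahn--Banach there is $q=\sum_{j\le n}\alpha_j/(z-c_j)=O(z^{-3})$ with $\int|q|=1$ and $\nu=-\pi\sum\alpha_jv_j$. Let $x_1$ be a large multiple of $n\log R$, such that the lines $|x|=x_1$ have distance at least $1$ from $c_n$. Put $\mu=\int_{|x|\ge x_1}|q|$ and $x_2=R^{3/4}/\log^2R$.

We claim that
\begin{equation}\label{res}
|\alpha_n|\le C\mu/x_2.
\end{equation}
By Stokes' formula it suffices to find a bounded function $\phi$ with $\phi(c_n)=1$ and $\phi(c_j)=0$ for $j<n$, such that $\bar\partial\phi$ is $O(1/x_2)$ and vanishes on $|x|\le x_2$. If $|\Re c_n|\ge2x_2$, take a piecewise linear function of $x$. Otherwise $|\Im(c_n-c_j)|\ge R^{3/4}/8$ for $j<n$. Then
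\[\prod_{j<n}\tan\frac{\pi(z-c_j)}{16x_2}\]
has modulus at most $1$ on $|x|\le3x_2$ and at least $1/2$ at $c_n$. Cut it off in $2x_2\le|x|\le3x_2$ and normalize.

Write $q=\mathcal P/\prod(z-c_j)$ with $\deg\mathcal P\le n-2$, and let $A=\max_{|z|\le10R}|\mathcal P|$. Integration over $D(8R,R)$ gives $\mu\ge A(CR)^{-n-1}$. On $|x|\ge X+1$ we have $|z-c_j|\ge1$ for $j<n$. Hence
\[\int_{|x|\ge X+1}|q|\le C^nRA\le(CR)^{n+2}\mu.\]
Consider
\[\mathcal Q(z)=\sum_{l\in\Z}q(z+2\pi il)=\sum_{j\le n}\frac{\alpha_j}{e^{z-c_j}-1}.\]
The sum of the terms with $j<n$ is holomorphic and $2\pi i$-periodic on $|x|>X$. It tends to $0$ on the right and to $\alpha_n$ on the left. The mean value inequality and the Schwarz lemma give
\[|\mathcal Q|\le C|\alpha_n|+e^{X-x_1}(CR)^{n+2}\mu\quad\text{on }|x|=x_1.\]
Apply Stokes' formula to $q\tilde V$ on $|x|\le x_1$. The boundary terms are integrals of $\mathcal Q\tilde V$ over one period. With (\ref{Vt}) we get
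\[\nu\le\nu(1-\mu)+C|\alpha_n|(|v_n|+\nu x_1)+\nu x_1e^{X-x_1}(CR)^{n+2}\mu.\]
The last term is at most $\nu\mu/2$ by the choice of $x_1$. Since $x_1\ll x_2$, (\ref{res}) yields $|v_n|\ge\nu x_2/C$. Finally $|v_j|\le C\nu X$, and $X/x_2\le CR^{-1/2}\log^3R$.
\end{proof}

Call $n$ a \emph{gap time} for $c$ if $R=|c_n|\ge\max(2R_0,(n+1)^4)$ and $|c_j|\le R-R^{3/4}$ for $j<n$. Call it a \emph{turning time} if in addition $\Re c_n\le R^{1/3}$.

For $L\ge2R_0$, the first $n$ with $|c_n|>L(n+1)^4$ is a gap time. If a gap time $n$ is not a turning time, then $|c_{n+1}|\ge\exp(R^{1/3})-R$, so $n+1$ is a gap time. Thus after a gap time the orbit either escapes or reaches a turning time.

\begin{prop}[Trapping the fiber]\label{trap}
Let $n$ be a turning time for $c\in\Phi$, let $R=|c_n|$, and let
\[S=\{w:\Re w\ge-2R^{1/3},\ |\Im(w-c_n)|\le R^{1/3}+R^{-1/6}(\Re w+2R^{1/3})\}.\]
The map $c'\mapsto c'_n$ has an inverse branch $\Psi$ on $S$ with $\Psi(c_n)=c$. For $c'=\Psi(w)$ and $j<n$,
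\[|c'_j|<|w|,\qquad|c'_j-c_j|\le2R^{-0.49}|w-c_n|.\]
Moreover $\Phi\subset\Psi(S)$, and on $\Phi$ the quantity $|\Im(w-c_n)|$ is at most half the bound defining $S$.
\end{prop}

\begin{proof}
By Lemma~\ref{deep}, $|\Re c_n|\le R^{1/3}$. By symmetry assume $\Im c_n>0$. The half plane above the lower edge of $S$ has distance at least $R-R^{2/3}$ from $0$.

Continue $\Psi$ along segments from $c_n$. While Lemma~\ref{trans} applies, $c'_j$ has moved by at most $\min(2R^{-0.49}|w-c_n|,C|w|^{0.51})$. This keeps $|c'_j|\le|w|-|w|^{3/4}/2$, so the lemma continues to apply. Hence $\Psi$ exists on $S$. Its image is closed, because $c'\mapsto c'_n$ is entire.

Let $\gamma$ run in the direction $e^{3\pi i/4}$ after time $s_0$. Let $U$ be the union of the cone $|\arg\omega-3\pi/4|<\pi/8$ with a disk about $0$ of large absolute radius. For $c'=\Psi(w)$, all points of $w+U$ have modulus at least $\max(R-2R^{2/3},|w|/4)$. So $w+U$ avoids $c'_0,\dots,c'_{n-1}$. Let $c'+\psi(\omega)$ be the branch of $f_{c'}^{-n}(w+\omega)$ with $\psi(0)=0$. This is a return with $Q=\C$, and Lemmas~\ref{far} and \ref{block} apply on $\Phi\cap\Psi(S)$.

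We claim that $\arg\beta$ oscillates by at most $C(n+1)\ell$, where $\ell=\log|w|$. Put $\beta_j=f_{c'}^j(c'+\beta)$ and $\beta_{-1}=\log\beta$. For $j<n$, the univalent map on $U$ taking $\gamma$ to $\beta_j$ has an image on which $\exp$ is injective. It is therefore $C$-Lipschitz from the hyperbolic to the Euclidean metric. The half plane $\Pi=\{\Re z>2\ell\}$ contains none of $c'_0,\dots,c'_{n-1}$. So the same holds for the branches on $\Pi$ taking a tail of $\beta_j$ to $\beta_l$, for $l<j<n$.

We construct times $s^{n-1}<\dots<s^{-1}$ such that, after $s^j$, the curve $\beta_j$ is a graph over $x\ge50\ell$ with slope at most $x^{-2}$. The time $s^{n-1}$ exists because $\beta_n$ is eventually straight. Before it, $\gamma$ has length at most $C\ell$ in $U$, so each $\beta_l$ with $l<n$ has moved by at most $C\ell$. Given $s^j$, we have inductively $|\Im\beta_j|\le|w|+Cn\ell\le3|w|$. Thus $\beta_{j-1}=\log(\beta_j-c')$ has slope $O(|w|/\Re\beta_j)$ once $\Re\beta_j\ge|w|^2$, and $s^{j-1}$ exists. On $[s^j,s^{j-1}]$ the curve $\beta_j$ has length at most $C\ell$ in $\Pi$, so each $\beta_l$ with $l<j$ moves by at most $C\ell$. Summing proves the claim.

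Since $\psi'(0)=\exp(-\sum_{j<n}c'_j)$, Lemma~\ref{block} now gives a locally constant integer function $N$ on $\Phi\cap\Psi(S)$ with
\[\Big|\Im\Big(w+\sum_{j<n}c'_j\Big)-2\pi N(c')\Big|\le C(n+1)\log|w|.\]
Where $N(c')=N(c)$, this implies
\[|\Im(w-c_n)|\le CR^{1/4}\log|w|+R^{-1/5}|w-c_n|,\]
which is less than half the bound defining $S$. Parameters on the left edge of $S$ are hyperbolic by Lemma~\ref{deep}. So $\{N=N(c)\}$ is open and closed in $\Phi$, and equals $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose first that $|c^*_n|/n^4$ is unbounded. Then $c^*$ has turning times $n\ge1$ with $R$ arbitrarily large. Let $c'\in\Phi$ be non-escaping. We claim that $\Re c'_n\le2R^{1/3}$. Proposition~\ref{trap} then gives $|c'-c^*|\le CR^{1/3-0.49}$, so $c'=c^*$. By Theorem~\ref{facts} the fiber is finite, hence trivial.

If the claim fails, $n+1$ is a gap time for $c'$. Let $n'>n$ be its next turning time, with associated $S'$ and $\Psi'$. Join $c'$ to $c^*$ by the $\Psi'$-image of a segment, and let $c$ run along this path. While $|c|\le|c_j|/100$ for $n<j\le n'$, descending induction using $c_{j-1}=\log(c_j-c)$ gives
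\[\Re(c_j-c'_j)\ge-1,\qquad|\Im(c_j-c'_j)|\le4\qquad(n\le j<n').\]
Then $c_n$ stays in $S$, so $c=\Psi(c_n)$ and $|c|<|c_n|$. Since $\Re c'_j\ge|c'_j|^{1/3}$, these inequalities also give $|c_{j+1}|\ge1000|c_j|$ for $n\le j<n'$. So the condition on $|c|$ persists along the whole path. At its end we get $\Re c^*_n\ge2R^{1/3}-1$, a contradiction.

Now suppose that $|c^*_n|\le L(n+1)^4/2$ for all $n$, with $L\ge2R_0$. Define the compact set
\[\Phi_0=\{c\in\Phi:|c_n|\le L(n+1)^4\text{ for all }n\}.\]
By Proposition~\ref{trap}, no $c\in\Phi$ has a turning time with $|c_n|>L(n+1)^4$. Thus every $c\in\Phi\setminus\Phi_0$ escapes. From a locally bounded time on it satisfies
\[\tfrac12\exp(|c_n|^{1/3})\le|c_{n+1}|\le2\exp|c_n|.\]
Hence $F^{-3}(|c_{n+1}|)-F^{-2}(|c_n|)$ is bounded, and $\tau(c)=\lim F^{-n}(|c_n|)$ is a locally uniform limit on $\Phi\setminus\Phi_0$. By Theorem~\ref{facts}b, $\tau(G_s(t))=t$, and the level sets of $\tau$ are finite.

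So the accumulation set in the sphere of a ray $G_s\subset\Phi$, as $t\to t_s$, lies in the union of $\Phi_0$ and a finite set. Being connected, it lies in $\Phi_0$ or is a single point outside $\Phi_0$. The rays of the second kind, with their endpoints, form an open and closed subset of $\Phi$. Hence there are none, and the fiber is $\Phi_0$. A separation of $\Phi_0$ would extend to $\Phi$, by adding each ray to the part on which it accumulates. Therefore $\Phi_0$ is connected.
\end{proof}

\section{Puzzles and frames}\label{puz}

In this section and the next, $\ch$ is as in Theorem B, and the fiber $\Phi_0$ is non-trivial. We fix a small continuum $E\subset\Phi_0$ containing $\ch$. Constants may depend on $E$ and on the puzzle.

\subsection{Puzzle pieces}

The components of $\Gamma_n$ are \emph{stars}, each formed by finitely many rays and a common vertex. A piece \emph{touches} a star if their closures meet. Let $Z_k(z)$ be the piece of level $k$ containing $z$. The \emph{branching piece} $V_k=f^{-1}(Y_{k-1})$ contains a left half plane and covers $Y_{k-1}\setminus\{c\}$.

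Every other piece $Z$ of level $k\ge1$ maps conformally onto a piece. It is disjoint from its $2\pi i$-translates, so $\rho_Z\ge1/C$. It also lies in a right half strip. Indeed, it avoids $V_k$ and the preimages of a curve in $\ov{Y_{k-1}}$ that joins $c$ to $\infty$ along a boundary ray.

Reluctance implies that
\begin{equation}\label{aper}
\text{for each $j\ge1$, }c_j\notin Y_n\text{ for all large }n.
\end{equation}
In particular $\ch$ is not parabolic, since a periodic Fatou component containing the singular value lies in every $Y_n$. So $\Gamma_0$ moves holomorphically over a disk containing $E$. For $c\in E$ the singular orbit is infinite and avoids $\Gamma_0$, by Theorems~\ref{facts}c and A.

Let $\iota$ identify the rays of different maps by address and potential. Near any $c\in E$ we may extend the motion of $\Gamma_0\cup\{c_0,\dots,c_{2N}\}$ to $\C$ and lift it $N$ times. This gives \emph{local frames}: qc maps from the plane of $c$ to that of $c'$, with dilatation tending to $1$ as $c'\to c$, which equal $\iota$ on $\Gamma_N$ and send $c_j$ to $c'_j$ for $j\le N$. As $E$ is connected, all its singular orbits visit corresponding pieces.

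\begin{lem}[The singular nest]\label{nest}
For each $k$ we have $\ov{Y_n}\subset Y_k$ for large $n$. Moreover $J(f_c)=\C$ for $c\in E$.
\end{lem}

\begin{proof}
If the first claim fails, all $Z_n(c_k)$ touch one star of $\Gamma_0$ in one sector. These pieces form a periodic nest. Then the singular orbit meets only finitely many nests, and by (\ref{aper}) it avoids some $Y_n$. This contradicts our assumption.

For the second claim, by \cite{EL} and (\ref{aper}) we need only exclude a Siegel disk, say of period $p$. By (\ref{aper}) its cycle avoids some $Y_n$. So $f^p$ maps its piece of level $n+p$ conformally onto its piece of level $n$. By the Schwarz lemma the two pieces coincide, and $f^p$ is an irrational rotation on them. This is impossible, because their boundary vertices are preperiodic prime ends.
\end{proof}

The next lemma is a Ma\~n\'e-type statement; compare \cite[Theorem A]{Be2}.

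\begin{lem}[Expansion]\label{exp}
Let $f=f_\ch$ and fix $n$. There are $\eta>1$ and $C_n$ such that $|(f^k)'(z)|\ge\eta^k/C_n$ whenever $f(z),\dots,f^k(z)\notin Y_n$. Almost every orbit enters $Y_n$.
\end{lem}

\begin{proof}
Let $A$ be the set of points all of whose images avoid $Y_n$. Modulo $2\pi i$ the set $A\cap\{\Re z\le1\}$ is compact, and $|f'|>2$ on $\Re z>1$. So for the first claim it suffices to show that $|(f^k)'(z)|$ is unbounded for each $z\in A$.

Suppose that the orbit accumulates, modulo $2\pi i$, at a point outside $\Gamma_{n+1}$. Then disks of definite size pull back univalently along it, and the derivative is unbounded because $z\in J(f)$. Otherwise the orbit eventually stays in $\Re z>1$ or near a compact part of $\Gamma_{n+1}$, modulo $2\pi i$. There the derivative doubles in bounded time.

It follows that disks of a fixed radius about $f^k(z)$ pull back to $z\in A$ with bounded distortion and shrinking diameter. In each such disk the complement of $A$ has definite density. For bounded real part this holds because $A$ is closed and nowhere dense. For large real part it holds because a definite portion of the disk maps far to the left. So $A$ has no density point.
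\end{proof}

Choose $b_0$ with $\ov{Y_{b_0}}\subset Y_0$. Let $q$ be a common period of the rays of $\Gamma_0$, and put $J=b_0+q+1$. By (\ref{aper}) we can fix $b>b_0+J+1$ such that the pieces $Z_{b-j}(c_j)$, $j\le J+1$, are not branching.

\begin{lem}[Thin ends]\label{thin}
The following hold uniformly on $E$.
\begin{itemize}
\item[a.] $\rho_{Y_b}(z)/\rho_{Y_0}(z)\to\infty$ as $z\to\infty$ in $Y_b$.
\item[b.] If $X\subset Y_b$ is connected, $A\ge1$, and $\diam f^j(X)\le A$ for $j\le J$, then $\diam_{Y_0}X\preceq A$.
\item[c.] For $z,z'\in Y_b$ we have $d_{Y_0}(z,z')\preceq\log(3+d_{Y_b}(z,z'))$.
\end{itemize}
\end{lem}

\begin{proof}
Let $z\in Y_b$ have large real part. Let $\zeta\in\Gamma_0$ be nearest to $z$, and put $\delta=|z-\zeta|$. The segment $[z,\zeta]$ contains a point $\zeta'\in\partial Y_{b_0}$.

Suppose that the segment and its first $J$ images have diameter less than $1/10$. Then $f^{b_0}(\zeta)$ and $f^{b_0}(\zeta')$ lie far to the right on rays of $\Gamma_0$ whose addresses share $q$ entries. So they lie on the same ray. Pulling back gives $\zeta'\in\Gamma_0$, which is false. Hence there is a first $j\le J$ with $\diam f^j[z,\zeta]\ge1/10$. By bounded distortion,
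\[\delta\,|(f^j)'(z)|\ge1/C,\]
and $z,\dots,f^j(z)$ all lie far to the right. Part a follows, since $\rho_{Y_0}(z)\le2/\delta$ and $\rho_{Y_b}(z)\ge|(f^{j+1})'(z)|/C$.

For b, take $z\in X$ with $\delta\le2\dist(X,\Gamma_0)$. Covering $X$ by disks of radius $\delta/10$ shows that it suffices to prove $\diam X/\delta\preceq A$. If $z$ is bounded, then $\delta\ge1/C$. Otherwise take $j$ as above. If $|f^j(z)|\le100A$, then $\delta\ge A^{-J}/C$. In the remaining case the branch of $f^{-j}$ has bounded distortion on $D(f^j(z),A)$, so $\diam X\le CA\delta$.

For c, let $X$ be the geodesic of $Y_b$ from $z$ to $z'$, of length $d$. Its first $J+1$ images have Euclidean diameter at most $Cd$, and lie in fixed half strips. Taking logarithms gives $\diam f^j(X)\le C\log(3+d)$ for $j\le J$. Apply b.
\end{proof}

\subsection{Frames and traces}

A \emph{$k$-frame} for $c\in E$ is a qc map from the plane of $c$ to that of $\ch$ which equals $\iota$ on $\Gamma_k$. It is \emph{pointed} if it sends $c$ to $\ch$. Let $K_k(c)$ be the least dilatation of a pointed $k$-frame, and let $K_k=\sup_EK_k(c)$. This is nondecreasing in $k$. It is finite, as one sees by composing local frames.

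A pointed $k$-frame lifts to a periodic $(k+1)$-frame of the same dilatation. Indeed, any lift preserves the vertical order of rays. So it adds one integer to the first entries of all addresses, and we normalize this integer to be $0$.

\begin{lem}[Localization]\label{local}
Let $\hat Y$ be either $Y_N$, or the union of a star touching $Y_N$ with all pieces of level $N$ that touch it. Suppose that $\hat Y\subset Y_n$ with $n\le N$, and that the orbit of $\partial\hat Y$ avoids $\hat Y$. Let $\phi:\hat Y(c)\to\hat Y(\ch)$ be $K$-qc, with boundary values $\iota$ and $\phi(c)=\ch$. Then $K_n(c)\le K$.
\end{lem}

\begin{proof}
Let $h_0$ be an $N$-frame, replaced by $\phi$ on $\hat Y$. Let $h_{j+1}$ be the lift of $h_j$, again replaced by $\phi$ on $\hat Y$. Inductively, $h_j=\iota$ on the stars of $\Gamma_N$ whose orbits avoid $\hat Y$. These include $\partial\hat Y$ and $\Gamma_n$. So the $h_j$ are pointed $n$-frames of uniformly bounded dilatation. The dilatation of $h_j$ is at most $K$ at points entering $\hat Y$ within $j$ steps. The images of these points exhaust the plane of $\ch$ up to measure zero, by Lemma~\ref{exp}. Hence any limit of the $h_j^{-1}$ is $K$-qc.
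\end{proof}

Let $\varphi_k:Y_{k-1}\to\D$ be conformal with $\varphi_k(c)=0$, and let $w_k:V_k\to\H$ be conformal with $\varphi_k\circ f=e^{w_k}$. We normalize so that a chosen vertex on $\partial V_k$, the same for all $c$, goes to $0$. By the local frames, these maps depend continuously on $c$. We call $y_k=-\Re w_k$ the \emph{height}, and let $r_k$ be the conformal radius of $Y_k$ at $c$.

Put $\sigma_{V_k}=(1+1/y_k)|dw_k|$, and $\sigma_Z=\rho_Z$ for non-branching $Z$. By the Koebe and Schwarz lemmas,
\begin{equation}\label{mono}
|dz|\le C\sigma_{V_k},\qquad\sigma_{V_k}\le C\sigma_Z\ \text{ on any piece }Z\subset V_k,\qquad y_N\le y_k\ \text{ for }N\ge k.
\end{equation}

Let $\kappa(t,k)$ be the supremum over $c\in E$ of the least dilatation of a map $Z_k(c_t)\to Z_k(\ch_t)$ with boundary values $\iota$ that sends $c_t$ to $\ch_t$. By Lemma~\ref{local}, $\kappa(0,n)=K_n$. If $Z_k(c_t)$ is not branching, then $\kappa(t,k)=\kappa(t+1,k-1)$.

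Given $K$-qc $k$-frames $h_c$, with $h_\ch=\mathrm{id}$, the \emph{trace} of $c_t$ is
\[T=\{h_c(c_t):c\in E\}\subset Z=Z_k(\ch_t).\]
By Lemma~\ref{qc}a,
\begin{equation}\label{tr}
\diam_ZT\preceq K\kappa(t,k),\qquad\kappa(t,k)\preceq K(1+\diam_ZT).
\end{equation}
If $Z=V_k$, take for $h_c$ lifts of pointed frames. Then $f(T)$ is a trace of $c_{t+1}$, and the Schwarz lemma gives $\kappa(t+1,k-1)\preceq K_{k-1}\kappa(t,k)$. Consequently
\begin{equation}\label{fw}
\kappa(t,k)\le(2K_{t+k})^{C^{l}}\quad\text{if $t+k$ has at most $l$ passages in $[1,t]$.}
\end{equation}

\begin{lem}[Lifting traces]\label{lift}
Let $T\subset V_k$ be the trace of $c_t$ under lifts of pointed $K$-qc frames, and let $D=K+\diam_{Y_{k-1}}f(T)$. Then either $T$ has $\sigma_{V_k}$-diameter $\preceq D$, or $d_{Y_{k-1}}(c,c_{t+1})\preceq D$ for all $c\in E$. In the second case $\log(1/y_k)\preceq D$, both on $T$ and at every $c_t$.
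\end{lem}

\begin{proof}
By the local frames and Lemma~\ref{qc}a, nearby parameters give points of $T$ at hyperbolic distance $\preceq K$. As $E$ is connected, any two points of $T$ are joined by a chain of such steps. The images of all these steps lie in a hyperbolic ball of $Y_{k-1}$ of radius $\preceq D$.

If this ball has distance at least $1$ from $\ch$, then $T$ lies in a single lift of it. On that lift $\sigma_{V_k}\le Cf^*\rho_{Y_{k-1}}$, which gives the first case. Otherwise Lemma~\ref{qc}b gives the second case.
\end{proof}

\section{Quasiconformal rigidity: proof of Theorem B}

We bound $K_m$ along a sequence of good levels $m$. To do so, we compare the dilatations at the successive returns of the singular orbit to a piece of about that level. Constants do not depend on $m$ or on the index of the return, except in Lemma~\ref{long}.

\subsection{Good levels}

\begin{lem}\label{good}
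There are $a'$ and infinitely many $m$ such that $c_m\in Y_b$ and all passages $j$ of $m$ satisfy $m-j<a'$.
\end{lem}

\begin{proof}
Take $t$ as in the definition of reluctance, and let $m\ge t$ be minimal with $c_m\in Y_b$. Every passage $j$ of $m$ has $j>t-a$. Fix $v\ge a$ with $c_v\in Y_b$. If $m-j\ge v+b$, then $c_{j+v}\in Y_b$, contradicting minimality. So $a'=v+b$ works.
\end{proof}

Call these levels \emph{good}. Two visits of any orbit to a good $Y_m$ are more than $m-a'$ steps apart, since a difference $u\le m$ is a passage of $m$.

\begin{lem}[Gain at the first return]\label{gain}
Let $u$ be the first return time of $c$ to $Y_m$. Then $r_m/r_{m+u}\to\infty$ along good levels, uniformly on $E$.
\end{lem}

\begin{proof}
Otherwise there is $\delta>0$ such that, for arbitrarily large $m$ and some $c$, the piece $Y_{m+u}$ contains the hyperbolic $\delta$-ball of $Y_m$ about $c$. We carry this property along the orbit. Only passages $j$ of $m$ need attention. They satisfy $j\le u$, since otherwise $c_{j-u}\in Y_{m-j+u}$ would be needed below with $0<j-u<a'$; we check this at the point where it is used.

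Suppose that $Z_{m+u-j+1}(c_{j-1})$ contains the $\delta'$-ball of $V_{m-j+1}$ about $c_{j-1}$, and that the height $y$ of this point is large in terms of $\delta'$. Then the ball contains two $2\pi i$-translates, so the piece is branching, and $c_j\in Y_{m+u-j}$. If $j>u$, this and $c_u\in Y_m$ give $c_{j-u}\in Y_{m-a'}$, contradicting (\ref{aper}). So in this situation $j\le u$ and $Y_{m+u-j}\subset Y_m$. The branching piece contains all points of height at least $ye^{-\delta'/2}$. Hence $f^j$ maps the $\delta'/4$-ball of $Y_m$ about $c$ into $\{|\varphi_{m+1}|\le e^{-\delta'y/C}\}$. This gives an attracting cycle.

So $y$ is bounded at every passage, and the image piece contains a ball of definite radius in $Y_{m-j}$. After at most $a'$ passages, $Z_u(c_m)\subset Y_b$ contains a ball of definite radius in $Y_0$. By Lemma~\ref{thin}a, its center stays in a compact set. But $\Gamma_u$ becomes dense in compact sets, uniformly on $E$, by Lemma~\ref{nest}. This is a contradiction.
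\end{proof}

Fix a large good $m$, and put $M=m+b$. Let $0=u_0<u_1<\cdots$ be the times at which the singular orbit visits $Y_M$. Put
\[t_i=u_i+m,\qquad n_i=u_i+M,\qquad a_i=K_{t_i},\qquad a_{-1}=1.\]
Then $c_{t_i}\in Y_b$ and $n_i\le t_{i+1}$. If $c_{u_l}\in Y_k$ and $v+M\le k$, then $u_l+v$ is a visit to $Y_M$ exactly when $v$ is. Counting visits gives
\begin{equation}\label{count}
c_{u_l}\in Y_k\text{ and }k\le n_j\quad\Longrightarrow\quad u_l+k<n_{l+j+1}.
\end{equation}

\begin{lem}[Passages]\label{pass}
Each passage $j$ of $t_i$ either satisfies $t_i-j<a'$, or is one of $u_1,\dots,u_i$ and satisfies $t_i-j\le t_{i-1}$.
\end{lem}

\begin{proof}
If $j>u_i$, then $j-u_i$ is a passage of $m$. If $j<u_i$, then $u_i-j\ge b$, as both times are visits to $Y_m$. So $c_j\in Y_M$. The time $u_i-j$ is also a visit to $Y_m$. If it exceeded $u_{i-1}$, it would do so by at least $b$. Then $j+u_{i-1}$ would be a visit to $Y_M$ strictly between $u_{i-1}$ and $u_i$.
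\end{proof}

\subsection{Displacement in branching pieces}

Fix $i$, and put $K^*=K_{n_{3i+6}}\le a_{3i+7}$. The letter $P$ denotes quantities of the form $(2K^*)^{C^{i+1}}$. Let $h_c$ be lifts of pointed $K^*$-qc $n_{3i+6}$-frames, and let $T_t$ be the trace of $c_t$ under them.

By (\ref{fw}) the traces we need have hyperbolic diameter at most $P$. The next proposition gives a similar bound in a Euclidean sense, which is exponentially stronger.

\begin{prop}[Displacement]\label{disp}
Let $M<k\le n_i+1$, $t<u_{i+2}$ and $N=k+t+1$.
\begin{itemize}
\item[a.] If $c_t\notin V_N$, then $T_t$ has $\sigma_V$-diameter at most $P$ in every branching piece $V$ containing it.
\item[b.] If $c_t\in V_N$, then $T_t$ has $\sigma_{V_k}$-diameter at most $P(1+\inf_{T_t}y_k)$.
\end{itemize}
\end{prop}

\begin{proof}
For a, let $k'\in(M,N]$ be minimal with $Z_{k'}(c_t)$ not branching. If $k'>M+1$, then $t+1=u_l$ with $l\le i+2$. At most two applications of (\ref{count}) give $t+k'\le n_{3i+6}$, which is also clear if $k'=M+1$. The passages of $t+k'$ in $[1,t]$ are visits to $Y_M$. So (\ref{fw}), (\ref{tr}) and (\ref{mono}) prove a.

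In case b we have $t+1=u_l$ with $l\le i+2$, and likewise $t+N\le n_{3i+6}$. We argue by induction on $l$. The inductive bound will be multiplied by a fixed $P$ at each of the at most $i+2$ steps, so it keeps the stated form.

\emph{Step 1: heights.} By (\ref{fw}), $\diam_{Y_{N-1}}f(T_t)\le P$. In the first case of Lemma~\ref{lift} we are done. So assume that, for all $c\in E$,
\[d_{Y_{N-1}}(c,c_{t+1})\le P,\qquad y_N(c_t)\ge e^{-P}.\]
Put $x(c)=\log(r_{k-1}/r_{N-1})$ and $\bar x=1+x(\ch)$. Up to a bounded error, $x$ is the supremum of $y_k$ on $\partial V_N$. So $1+x(c)$ and $\bar x$ agree up to a factor $P$, by Lemma~\ref{qc}c. We have
\begin{equation}\label{ht}
x(c)-P\le y_k(c_t)\le C(1+x(c)).
\end{equation}
The lower bound is Koebe's theorem. For the upper bound, $f^{t+1}$ maps the unit hyperbolic ball of $Y_{N-1}$ about $c$ into $\{|\varphi_k|\le e^{-y_k(c_t)/e}\}$, and there is no attracting cycle. The same upper bound holds for each $c_{t'}\in V_k$ with $t'<t$.

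Let $\xi(c)=\Im w_N(c_t)$, a continuous function on $E$. By Lemma~\ref{qc}c, the point $h_c(c_t)$ is within $\sigma_{V_N}$-distance $P\bar x$ of
\begin{equation}\label{model}
\ch_t+2\pi i\lfloor(\xi(c)-\xi(\ch))/2\pi\rfloor.
\end{equation}
Also $1+\inf_{T_t}y_k\ge\bar x/P$ by (\ref{ht}). So it suffices to show that the interval $\xi(E)$ has length at most $P\bar x$.

\emph{Step 2: isolating the return.} We use the coordinates $w_{m+1}$ and $\varphi=\varphi_{m+1}$. Write $w=w_{m+1}(c_t)$, $y=-\Re w$ and $Y'=Y_{t_l}$. By Lemma~\ref{pass}, the map $f^t:Y'\to V_{m+1}$ has fewer than $l$ singular values, each of the form $c_{t'}$ with $t'<t$. By (\ref{ht}) and Koebe's theorem for $\varphi\circ\varphi_k^{-1}$, their heights are at most $y+P\bar x$. Take $L'\ge\varrho+10$ of the form $P\bar x$ and large enough, and let
\[U=(\H-w)\cap\big(D(0,L')\cup\{|\arg\omega-\pi|<\pi/4\}\big).\]
If no singular value is within $2L'$ of $w$, then $w+U$ contains none.

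Suppose that $c_{t'}$ is within $2L'$ of $c_t$ in this coordinate. Then $h_c(c_{t'})$ is within $PL'$ of $h_c(c_t)$. By a, or by induction, it is also within $P\bar x$ of $\ch_{t'}$. By (\ref{model}), this confines $\xi(c)$ to an interval of length $P\bar x$ depending only on $t'$.

Let $I\subset\xi(E)$ be a closed interval disjoint from these fewer than $l$ intervals. As $E$ is a continuum, some subcontinuum $E'$ has $\xi(E')=I$. It now suffices to prove $|I|\le P$.

For $c\in E'$, let $\psi(\omega)$ be the image under $\varphi$ of the branch of $f^{-t}(w_{m+1}^{-1}(w+\omega))$ that takes $0$ to $c$. With $\gamma(s)=-s$ and $Q=\D$, this is a return on $U$.

\emph{Step 3: the hypotheses of Lemma~\ref{block}.} Let $\Theta_0=r_m/r_{t_l}$, which is large by Lemma~\ref{gain}.

Suppose that $y\ge1$. Then Lemma~\ref{far} gives hypothesis 2. If $p\in\psi([-s_0,0]\cup D(-e,1))$, then $e^{-y}=|p|\le C|\psi'(0)|\le C/\Theta_0$. So $y\ge\varrho$, which gives hypothesis 1.

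Suppose that $y<1$ and $p=\psi(\omega)$, with $\omega<0$ or $\omega\in D(-e,1)$. Since $U$ contains a half disk of radius $5$ centered on $\partial\H-w$,
\[d_{Y'}(c,c_{t+1})\le d_U(0,\omega)\le\log(1/y)+C\log(2+|\omega|).\]
Let $\Theta=\rho_{Y'}/\rho_{Y_m}$ at $c_{t+1}$. The same ratio at $c$ is $\Theta_0$. By Koebe, leaving the $Y_m$-ball of radius $1/2$ about either point costs $Y'$-length at least half the logarithm of the corresponding ratio, minus $C$. Since $d_{Y_m}(c,c_{t+1})\ge\max(\log(1/y),1/2)$, we get
\[\log(\Theta\Theta_0)\le C\log(2+|\omega|),\]
with $C$ absolute. For $|\omega|\le s_0$ this contradicts Lemma~\ref{gain}.

For $\omega=-s<-s_0$, take a small absolute $\epsilon$. The map $f^{t+1}$ sends the $Y'$-ball of radius $\epsilon/\Theta$ about $c$ into the unit $Y'$-ball about $c_{t+1}$. It sends the latter into $\{|\varphi|\le e^{-s/e}\}$. The first ball contains $\{|\varphi|\le\epsilon^2/(\Theta\Theta_0)\}$. As $s_0$ is large, we obtain an attracting cycle, which is impossible.

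So Lemma~\ref{block} applies on $E'$.

\emph{Step 4: bounding $I$.} Let $\gamma'$ be the geodesic of $V_k$ from $c_t$ to $\Re z=-\infty$, written in the coordinate $\omega$. It reaches height $y_k\ge5$ within hyperbolic length $P$, and is nearly horizontal afterwards. So $\arg\omega$ oscillates by at most $P$ on it. Its hyperbolic $1/2$-neighborhood in $V_k$ lies in $U$, by (\ref{ht}) and the choice of $L'$.

Put $\beta'=\varphi^{-1}\circ\psi\circ\gamma'$. Normalize $\arg\omega$ to tend to $\pi$ along both $\gamma$ and $\gamma'$. The corresponding lifts of the two curves under $\log\psi$ are then at most $P$ sheets apart. By Lemma~\ref{block} there is a component $\tilde\beta'$ of $f^{-1}(\beta')$, continuous in $c$, such that $c_t$ lies between its translates by $\pm2\pi i\lceil P\rceil$.

The map $f^t:Y_{N-1}\to V_k$ contracts the hyperbolic metric, and has an inverse on the above neighborhood of $\gamma'$. So $\beta'$ is a uniform quasigeodesic of $Y_{N-1}$, with bounded distortion near $c$. Therefore $\arg\varphi_N$ has bounded oscillation on $\beta'$ and converges uniformly. It follows that $\tilde\beta'$ ends at a prime end of $V_N$, whose coordinate $\Im w_N$ is continuous in $c$ and within $P$ of $\xi(c)$.

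These prime ends correspond under $\iota$. Indeed, a local frame with dilatation near $1$ moves $\gamma'$ into the $1/2$-neighborhood of the corresponding geodesic. So its $t$-th lift moves $\beta'$ to within bounded distance of the corresponding curve. Since $\iota$ is periodic, order preserving and respects the normalizing vertex, the coordinate of the prime end stays in an interval of length $2\pi$. Hence $|I|\le P$.
\end{proof}

\begin{prop}[Growth of the dilatation]\label{growth}
Let $\Lambda_i=\min\{\log(3a_{3i+7}),\,u_i+m\}$. Then
\[a_i\le(2\Lambda_i)^{C^{(i+1)^2}}.\]
\end{prop}

\begin{proof}
We first bound $\kappa(t_i,0)$. As $E$ is small, a holomorphic motion and its lifts give periodic $2$-qc $b$-frames $h_c^0,\dots,h_c^J$, continuous in $c$, with $f_\ch\circ h_c^j=h_c^{j+1}\circ f_c$. Let $X\subset Y_b$ be the trace of $c_{t_i}$ under $h_c^0$. By (\ref{fw}) and Lemma~\ref{pass}, $\diam_{Y_b}X\le P$. So $\diam_{Y_0}X\preceq\log P$ by Lemma~\ref{thin}c. On the other hand, $X$ is connected. By Theorem A and Lemma~\ref{qc}c, $X$ and its first $J$ images have diameter $\preceq t_i$. So $\diam_{Y_0}X\preceq t_i$ by Lemma~\ref{thin}b. Thus $\kappa(t_i,0)\preceq2^i\Lambda_i$.

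Now let $t+1$ be a passage of $t_i$, and put $k=t_i-t$ and $D=K_{k-1}\kappa(t+1,k-1)$. We claim that
\begin{equation}\label{bw}
\kappa(t,k)\preceq2^i\Lambda_iD.
\end{equation}
Let $T$ be the trace of $c_t$ under lifts of pointed $K_{k-1}$-qc frames. By (\ref{tr}) we must bound $\diam_{V_k}T$. By Lemma~\ref{lift} we may assume $\log(1/y_k)\preceq D$ on $T$.

Note that $t<u_{i+2}$. By Proposition~\ref{disp}, the set $w_k(T_t)$ has Euclidean diameter at most $P(1+\inf y_k)$. For $k\le M$, use level $M+1$ and (\ref{mono}) to see this. Corresponding points of $T$ and $T_t$ differ by a periodic $P$-qc self-map of $V_k$ with identity boundary values. So the same bound holds for $T$, by Lemma~\ref{qc}c. Computing distances in $\H$ gives $\diam_{V_k}T\preceq D+\log P$.

By Theorem A and Lemma~\ref{qc}c, the points of $T$ have modulus, and hence height, $\preceq Dt_i$. So each is within $\sigma_{V_k}$-distance $\preceq Dt_i$ of some point $\ch_t+2\pi il$. By (\ref{mono}), $|l|\preceq Dt_i$. Hence also $\diam_{V_k}T\preceq Dt_i$. This proves (\ref{bw}).

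By Lemma~\ref{pass} there are at most $i+a'$ passages, and $K_{k-1}\le Ca_{i-1}$ at each. Passing back from $\kappa(t_i,0)$ to $\kappa(0,t_i)=a_i$ gives $a_i\le(2a_{i-1}\Lambda_i)^{C^{i+1}}$. As $\Lambda_i$ is nondecreasing, induction finishes the proof.
\end{proof}

\subsection{Long gaps between returns}

Proposition~\ref{growth} is effective unless the $u_i$ grow extremely fast. In that case expansion takes over.

\begin{lem}[Long gaps]\label{long}
If $u_{i+1}\ge u_i^2+\exp(e^i)$ for infinitely many $i$, then $\sup_nK_n(c)<\infty$ for every $c\in E$.
\end{lem}

\begin{proof}
Here constants may depend on $m$. Let $i$ be such an index, large, and put $u=u_{i+1}$. By Proposition~\ref{growth} and (\ref{fw}), $\kappa(u-1,m+1)\le\exp\sqrt u$.

Let $h_j$ be the maps in the proof of Lemma~\ref{local} for $\hat Y=Y_M$, and put $h=h_u$. For $u_i<t<u$, the piece $W_t=Z_{t_{i+1}-t}(\ch_t)$ maps conformally onto $V_{m+1}$, and the orbit of its boundary avoids $Y_M$. As $f_\ch\circ h_{j+1}=h_j\circ f_c$ outside $Y_M$, the point $h(c_t)$ lies in $W_t$. Its hyperbolic distance from $\ch_t$ is at most $C\exp\sqrt u$. By Lemma~\ref{exp}, $\rho_{W_t}\ge\eta^{u-t}/C$. Hence
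\begin{equation}\label{close}
|h(c_t)-\ch_t|\le\eta^{-u/2}\qquad(u_i<t\le u/4).
\end{equation}
For $3u_i\le t\le u/4$, the map $f^t:Y_{t+M}\to Z_M(c_t)$ is conformal. Indeed, a passage $j\le t$ would satisfy $j\le u_i$, and then $j+u_i$ would be a visit to $Y_M$.

Let $t=3u_i$. If $\dist(\ch_t,\Gamma_M)\ge\eta^{-u/3}$, then (\ref{close}) and Lemmas~\ref{qc}a and \ref{local} give $K_{t+M}(c)\le C$.

Otherwise $\ch_t$ shadows a point of $\Gamma_M$ for $u^{0.8}$ steps, since $|f'|\le Cu^4$ near the orbit. A point of $\Gamma_0$ at definite distance from the vertices leaves $D(0,Cu^4)$ within $O(\log u)$ steps. So $\ch_j$ is as close as we like to a vertex of $\Gamma_0$ for $g:=t+M\le j\le10t$. Put $N=10t+M$. Pulling back along the cycle, we find that $Y_N$ touches a star $S$ with $f^g(S)\subset\Gamma_0$.

Let $\hat Y_j$ be the union of $f^j(S)$ with the pieces of level $N-j$ touching it. By Lemma~\ref{nest}, $\hat Y_0\subset Y_n$ with $n\to\infty$ as $i\to\infty$. We claim that, for $1\le j\le10t$, no piece $Z$ of level $N-j$ touches both $S$ and $f^j(S)$.

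For $j\le M$ this follows from (\ref{aper}). For $j>M$, put $S_l=f^{lj}(S)$, and let $l$ be the last index for which $S_l$ meets $\ov{Y_M}$. Then $lj<g$. The set $f^{lj}(Z)$ lies in a piece $Z'$ of level at least $M$ touching $S_l$ and $S_{l+1}$. So $Z'$ is outside $Y_M$, and $S_l\subset\Gamma_M$. Hence $S_{l+1}\subset\Gamma_0$. But $\ov{Y_M}\subset Y_{b_0}$, so $Z'\subset Y_{b_0}$ cannot touch $\Gamma_0$. This proves the claim.

The claim shows that $c\notin\hat Y_j$ for these $j$, and that the orbit of $\partial\hat Y_0$ avoids $\hat Y_0$. So $f^{10t}:\hat Y_0\to\hat Y_{10t}$ is conformal. The target contains a disk of definite size about $\ch_{10t}$. Correct $h$ in this disk using (\ref{close}), pull back, and apply Lemma~\ref{local}. We get $K_n(c)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We show that $\sup_nK_n(c)<\infty$ for $c\in E$. By Lemma~\ref{long} we may assume that, for every large good $m$, eventually $u_{i+1}\le u_i^2+\exp(e^i)$. Then $\log u_i=O(e^i)$. Put $A_i=\exp\exp(i^3)$. Proposition~\ref{growth} gives $a_i\le A_i$ for all $i$ beyond some index, which depends on $m$.

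There is $i_0$, independent of $m$, such that
\[(2\log(3A_{3i+7}))^{C^{(i+1)^2}}\le A_i\qquad\text{for }i\ge i_0.\]
So, by the same proposition, $a_{3i+7}\le A_{3i+7}$ implies $a_i\le A_i$ for $i\ge i_0$. Descending, we obtain $K_m\le a_{i_0}\le A_{i_0}$ for every large good $m$.

A limit of $n$-frames of bounded dilatation is a qc map equal to $\iota$ on $\bigcup\Gamma_n$. This set is dense by Lemma~\ref{nest}, so the limit conjugates $f_c$ to $f_\ch$.
\end{proof}

\section{Conformal rigidity: proof of Theorem C}

\begin{proof}[Proof of Theorem C]
Let $c^*$ be non-escaping and reluctant. By (\ref{aper}) it is neither hyperbolic nor parabolic. Suppose that its fiber $\Phi_0$ is not trivial. By Theorem A, $\Phi_0$ is a non-degenerate continuum. By Theorem~\ref{facts}c and (\ref{aper}), the singular orbit visits every $Y_n$ infinitely often.

If $c^*\in\partial\Phi_0$, put $\ch=c^*$. Otherwise let $\Omega$ be the component of the interior of $\Phi_0$ containing $c^*$. It contains no parabolic or escaping parameter. Its boundary is uncountable, so we can choose $\ch\in\partial\Omega$ neither parabolic nor escaping. By Theorem~\ref{facts}d and the local frames, the puzzle and the itinerary of the singular orbit are constant on $\Omega\cup\{\ch\}$. In both cases Theorem B applies to $\ch$.

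The continuum $\Phi_0$ contains arbitrarily small non-degenerate continua through $\ch$. So $f_\ch$ is conjugate to some $f_c$, $c\ne\ch$, by a qc map preserving addresses. This map is not conformal. Otherwise it would be a translation in $2\pi i\Z$ preserving addresses, hence the identity.

Scaling its Beltrami coefficient gives a holomorphic family of exponential maps qc conjugate to $f_\ch$. The family is not constant, since otherwise the conjugacies would fix all periodic points. So it covers a neighborhood of $\ch$. This neighborhood meets no separation line and no parameter ray, so it lies in $\Phi_0$. This contradicts $\ch\in\partial\Phi_0$.
\end{proof}

\begin{proof}[Proof of Corollary C]
Given $l$, let $t'$ be the first time at which the orbit has completed $l$ consecutive steps outside $Y_n$, and put $t=t'+n$. A passage $j\le t'$ of $t$ is a visit to $Y_n$, so it precedes these $l$ steps. Since $c_j\in Y_{t-j}$, the orbit would already have completed $l$ such steps at time $t'-j$. So every passage satisfies $t-j<n$, and $c$ is reluctant. Apply Theorems C and \ref{facts}a.
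\end{proof}

\begin{small}
\begin{thebibliography}{AKLS}
\bibitem[Ah]{Ah} L. Ahlfors, \emph{Lectures on quasiconformal mappings}, 2nd ed., AMS, 2006.
\bibitem[AKLS]{AKLS} A. Avila, J. Kahn, M. Lyubich, W. Shen, \emph{Combinatorial rigidity for unicritical polynomials}, Ann. of Math. 170 (2009).
\bibitem[BR]{BR} I. N. Baker, P. J. Rippon, \emph{Iteration of exponential functions}, Ann. Acad. Sci. Fenn. 9 (1984).
\bibitem[Be1]{Be1} A. M. Benini, \emph{Triviality of fibers for Misiurewicz parameters in the exponential family}, Conform. Geom. Dyn. 15 (2011).
\bibitem[Be2]{Be2} A. M. Benini, \emph{Expansivity properties and rigidity for non-recurrent exponential maps}, Nonlinearity 28 (2015); arXiv:1210.1353.
\bibitem[BeR]{BeR} L. Bers, H. Royden, \emph{Holomorphic families of injections}, Acta Math. 157 (1986).
\bibitem[DD]{DD} K. Drach, D. Dudko, \emph{Near-degenerate regime in transcendental dynamics}, arXiv:2612.32622.
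\bibitem[EL]{EL} A. Eremenko, M. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier 42 (1992).
\bibitem[FRS]{FRS} M. F\"orster, L. Rempe, D. Schleicher, \emph{Classification of escaping exponential maps}, Proc. Amer. Math. Soc. 136 (2008).
\bibitem[HSS]{HSS} J. Hubbard, D. Schleicher, M. Shishikura, \emph{Exponential Thurston maps and limits of quadratic differentials}, J. Amer. Math. Soc. 22 (2009).
\bibitem[Hu]{Hu} J. Hubbard, \emph{Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz}, in Topological methods in modern mathematics, 1993.
\bibitem[Le]{Le} G. Levin, \emph{On an analytic approach to the Fatou conjecture}, Fund. Math. 171 (2002).
\bibitem[Ly]{Ly} M. Lyubich, \emph{On the Lebesgue measure of the Julia set of a quadratic polynomial}, Stony Brook IMS preprint, 1991.
\bibitem[Re]{Re} L. Rempe, \emph{A landing theorem for periodic rays of exponential maps}, Proc. Amer. Math. Soc. 134 (2006).
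\bibitem[RS1]{RS1} L. Rempe, D. Schleicher, \emph{Bifurcations in the space of exponential maps}, Invent. Math. 175 (2009).
\bibitem[RS2]{RS2} L. Rempe, D. Schleicher, \emph{Bifurcation loci of exponential maps and quadratic polynomials: local connectivity, triviality of fibers, and density of hyperbolicity}, Fields Inst. Commun. 53 (2008); arXiv:0805.1658.
\bibitem[Ts]{Ts} M. Tsujii, \emph{A simple proof for monotonicity of entropy in the quadratic family}, Ergodic Theory Dynam. Systems 20 (2000).
\end{thebibliography}
\end{small}

\end{document}
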